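\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\seq}[1]{{\boldsymbol{#1}}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Qout}{Q_{\mathrm{out}}}

\numberwithin{equation}{section}

\title{Pentagon moves of mutation loops and walks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Terashima proved that a pentagon move does not change the
partition $q$-series of a quiver mutation loop. We give a short,
self-contained proof. A change of variables eliminates every vertex
except the two that are mutated, and turns the two sides of the move
into walks in the plane with two and three steps. The proof also shows
that the move preserves nondegeneracy and positivity.
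\end{abstract}

\maketitle

\section{Introduction}

Pentagon relations occur throughout the theory of quiver mutations, from
flips of triangulations to the quantum dilogarithm. Kato and Terashima
\cite{KT1} attached a state sum $Z(\gamma)$, the \emph{partition
$q$-series}, to a mutation loop $\gamma$. Their main general result
\cite[Theorem 4.1]{KT1} is that $Z(\gamma)$ is unchanged by a
\emph{pentagon move}, which replaces two mutations at the ends of a
single arrow $x\to y$ by three.

Our aim is a simpler proof of this theorem. The original proof sorts the
neighbors of $x$ and $y$ into four families, follows these through six
quivers, reads off ten linear forms, and compares the resulting
quadratic forms. We avoid all of this tracking by using as a coordinate
the \emph{net inflow} at a vertex: the sum of the state variables over
incoming arrows minus the sum over outgoing arrows. The net inflows at
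$x$ and $y$ evolve by a rule in which no other vertex appears, so every
quiver behaves like the quiver $A_2$. No mutated quiver has to be
computed. Net inflows also ignore $2$-cycles, so the cancellations that
occur when $x\to y$ lies on an oriented triangle need no separate
treatment.

Section \ref{sec:BG} fixes the definitions. Section \ref{sec:inflow}
gives the mutation rule for net inflows, our only lemma, together with
an example. In Section \ref{sec:pentagon} we prove the theorem. We also
prove the two classical facts that \cite{KT1} uses without proof, namely
the identity \eqref{eq:classical} and the fact that the two sides of the
move end at the same quiver.

We keep the outer frame of the argument in \cite{KT1}: fix everything
outside the move, and finish with \eqref{eq:classical}. The two initial
net inflows appear there as the abbreviations $A$ and $B$. Our
contribution is to use net inflows as coordinates along the whole move.
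They are additive analogues of the $\hat y$-variables of Fomin and
Zelevinsky \cite{FZ4}, and Lemma \ref{lem:inflow} is the analogue of the
mutation rule for those variables. For green mutations the lemma can
also be extracted from the ``state vector'' of \cite{KT2}, which is built
from $c$-vectors. That paper identifies a graded variant of $Z(\gamma)$,
for reddening loops, with a product of quantum dilogarithms. We need
neither $c$-vectors nor their sign coherence. For \eqref{eq:classical}
see \cite{Zagier}, and see \cite{Rimanyi} for its relation to Durfee
rectangles. We claim no novelty for the Pascal-type induction by which we
verify it.

\section{Backgrounds}
\label{sec:BG}

\subsection{Quivers and mutation loops}

Quivers are finite, have labeled vertices, and have no loops or
$2$-cycles. We write $\#(v\to w)$ for the number of arrows from $v$ to
$w$. A sum such as $\sum_{a\to v}$ runs over arrows, so it counts
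multiplicities. The \emph{mutation} $\mu_v$ at a vertex $v$ \cite{FZ1}
consists of three steps:
\begin{itemize}
\item[1)] every path $a\to v\to b$ produces a new arrow $a\to b$;
\item[2)] the arrows at $v$ are turned around;
\item[3)] $2$-cycles are deleted until none is left.
\end{itemize}
A \emph{mutation sequence} on $Q$ is a finite list of mutations and
permutations of the labels, applied from left to right. It is a
\emph{mutation loop} if it ends at the labeled quiver $Q$. The boundary
condition of \cite{KT1} is included as a final permutation.

\subsection{States and partition $q$-series}

A \emph{state} of a mutation sequence puts on each of its successive
quivers a vector $(s_w)$ of rational numbers, indexed by the vertices. A
permutation carries each entry along with its vertex, and $\mu_v$ may
change only the entry at $v$, say from $s_v$ to $s'_v$. To such a
mutation we attach the numbers
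\begin{equation}\label{eq:k}
 k=s_v+s'_v-\sum_{a\to v}s_a,\qquad
 k^\vee=s_v+s'_v-\sum_{v\to b}s_b,
\end{equation}
where the arrows are those before the mutation. The first vector and the
numbers $k$ can be prescribed freely, and they determine the state.

A state $\sigma$ is \emph{admissible} if every $k$ lies in
$\N=\{0,1,2,\dots\}$. Its \emph{exponent} and \emph{weight} are then
\begin{equation*}
 F(\sigma)=\frac12\sum kk^\vee,\qquad
 W(\sigma)=\frac{q^{F(\sigma)}}{\prod (q)_k}.
\end{equation*}
Here the sum and the product run over the mutations, and
$(q)_k=(1-q)\cdots(1-q^k)$.

For a \emph{state of a loop} $\gamma$ we require in addition that the
first and last vectors coincide. If $\gamma$ has $T$ mutations, its
states form a vector space of dimension at least $T$. The loop is
\emph{nondegenerate} if zero is the only state in which every $k$
vanishes. Equivalently, each list of values of the $k$'s in $\Q^T$ comes
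from exactly one state. The loop is \emph{positive} if $F(\sigma)>0$ for
every nonzero admissible state. For a nondegenerate positive loop, the
\emph{partition $q$-series} of \cite{KT1} is
\begin{equation*}
 Z(\gamma)=\sum_{\sigma\ \text{admissible}}W(\sigma).
\end{equation*}
Each weight is a series with nonnegative coefficients, so the terms may
be regrouped at will.

\section{Net inflows and their mutations}
\label{sec:inflow}

\subsection{The mutation rule}

Given a quiver carrying a vector $(s_w)$, define the \emph{net inflow}
at a vertex $w$ by
\begin{equation*}
 h_w=\sum_{a\to w}s_a-\sum_{w\to b}s_b .
\end{equation*}

\begin{lemma}\label{lem:inflow}
In any state, a mutation at $v$ has $k^\vee=k+h_v$, and the net inflows
after it are
\begin{equation*}
 h'_v=-h_v,\qquad
 h'_w=h_w-\#(v\to w)\,k+\#(w\to v)\,k^\vee\quad(w\neq v).
\end{equation*}
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{eq:k} gives $k^\vee=k+h_v$. A $2$-cycle
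contributes nothing to any net inflow, so we may skip step 3). The
arrows at $v$ are simply reversed, whence $h'_v=-h_v$.

An arrow $v\to w$ contributes $s_v$ to $h_w$. It is replaced by an arrow
$w\to v$ and by one arrow $a\to w$ for each $a\to v$. Together these
contribute $-s'_v+\sum_{a\to v}s_a=s_v-k$. In the same way, the
contribution $-s_v$ of an arrow $w\to v$ becomes
$s'_v-\sum_{v\to b}s_b=-s_v+k^\vee$. The other arrows at $w$ contribute
as before.
\end{proof}

\subsection{Mutations at the ends of a single arrow}

Suppose that $x$ and $y$ are joined by exactly one arrow. Using the tail
and the head of this arrow, define the \emph{position} of a vector to be
the point
\begin{equation*}
 (h_{\mathrm{tail}},\,h_{\mathrm{head}})
 =(-s_{\mathrm{head}}+\cdots,\ s_{\mathrm{tail}}+\cdots)\in\Q^2 .
\end{equation*}
The omitted terms involve only entries outside $\{x,y\}$. Hence:
\begin{itemize}
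\item[$(*)$] once the arrows at $x,y$ and the entries outside $\{x,y\}$
are fixed, each position comes from exactly one pair $(s_x,s_y)$.
\end{itemize}
Exchanging the labels $x$ and $y$ does not change the position. A
mutation at $x$ or $y$ reverses the arrow between them and creates no
other such arrow, so tail and head trade places. By Lemma
\ref{lem:inflow}, it acts on a position $(A,B)$ as follows:
\begin{equation}\label{eq:rules}
\begin{aligned}
 &\text{at the tail:}\quad & (A,B)&\longmapsto(B-k,\,-A),
   \quad& k^\vee&=k+A;\\
 &\text{at the head:}\quad & (A,B)&\longmapsto(-B,\,A+B+k),
   \quad& k^\vee&=k+B.
\end{aligned}
\end{equation}

\subsection{Example --- an oriented triangle}

Take the quiver $x\to y\to w\to x$, where $h_y=s_x-s_w$. The mutation at
$x$ has $k=s_x+s'_x-s_w$. Its new arrow $w\to y$ cancels $y\to w$ and
leaves $y\to x\to w$. Thus $h'_y=-s'_x=h_y-k$, as \eqref{eq:rules}
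predicts.

A subsequent mutation at $y$ has $k=s_y+s'_y$. The formula for $k_2$ in
\cite[Section 4.2]{KT1} is read off before the cancellation and has an
extra term $-s_w$. So formulas in the $s$-variables need a correction in
this situation, whereas \eqref{eq:rules} holds as it stands.

\section{Pentagon invariance}
\label{sec:pentagon}

\subsection{The pentagon move as a pair of walks}

Let $\Qin$ be a quiver in which $x$ and $y$ are joined by a single arrow
$x\to y$, and put
\begin{equation*}
 \seq{f}=(\mu_x,\mu_y),\qquad \seq{f}'=(\mu_y,\mu_x,\mu_y,(xy)).
\end{equation*}
Both sequences take $\Qin$ to the same labeled quiver $\Qout$; a proof
is included in Section \ref{sec:Qout}. A \emph{pentagon move} is the
passage between two loops
\begin{equation}\label{eq:move}
 \gamma=(Q;\gamma_1,\seq{f},\gamma_2)
 \quad\longleftrightarrow\quad
 \gamma'=(Q;\gamma_1,\seq{f}',\gamma_2),
\end{equation}
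where $\gamma_1$ is any mutation sequence from $Q$ to $\Qin$, and
$\gamma_2$ is any mutation sequence from $\Qout$ to $Q$.

The sequence $\seq{f}$ mutates twice at the tail, and $\seq{f}'$ mutates
three times at the head. Start both at a position $(A,B)$. Let the
successive values of $k$ be $m,n$ along $\seq{f}$ and $i,j,l$ along
$\seq{f}'$. Then \eqref{eq:rules} gives the walks
\begin{equation}\label{eq:walks}
\begin{aligned}
 \seq{f}:\quad (A,B)&\xrightarrow{\,m\,}(B-m,\,-A)
   \xrightarrow{\,n\,}(-A-n,\,-B+m),\\
 \seq{f}':\quad (A,B)&\xrightarrow{\ i\ }(-B,\,A+B+i)
   \xrightarrow{\ j\ }(-A-B-i,\,A+i+j)\\
  &\xrightarrow{\ l\ }(-A-i-j,\,-B+j+l).
\end{aligned}
\end{equation}
They end at the same point if and only if
\begin{equation}\label{eq:meet}
 m=j+l,\qquad n=i+j.
\end{equation}

\subsection{Invariance of the partition $q$-series}

We can now prove the theorem of Kato and Terashima, with the hypotheses
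imposed on only one of the two loops.

\begin{theorem}\label{thm:main}
Let $\gamma$ and $\gamma'$ be related by the pentagon move
\eqref{eq:move}. If one of them is nondegenerate and positive, then so
is the other, and
\begin{equation*}
 Z(\gamma)=Z(\gamma').
\end{equation*}
\end{theorem}

\begin{proof}
Take a state $\sigma'$ of $\gamma'$ and erase the vectors strictly
between $\Qin$ and $\Qout$. The vectors on $\Qin$ and $\Qout$ agree
outside $\{x,y\}$, so what remains extends to a unique state $\sigma$ of
$\gamma$: change the entry at $x$ first, and then the entry at $y$. We
say that $\sigma'$ \emph{lies over} $\sigma$. By $(*)$, the states over
a given $\sigma$ correspond exactly to the solutions $(i,j,l)\in\Q^3$ of
\eqref{eq:meet}. The mutations in $\gamma_1$ and $\gamma_2$ have the
same $k$ and $k^\vee$ in $\sigma$ and $\sigma'$. In particular, if
$\sigma'$ is admissible, so is $\sigma$.

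By \eqref{eq:rules}, \eqref{eq:walks} and \eqref{eq:meet}, the sums
$\sum kk^\vee$ along $\seq{f}$ and $\seq{f}'$ are
\begin{align*}
 m(m+A)+n(n+B-m)&=E+(m-n)^2,\\
 i(i+B)+j(j+A+B+i)+l(l+A+i+j)&=E+i^2+l^2,
\end{align*}
where $E=mA+nB+mn$. Since $m-n=l-i$, we obtain
\begin{equation}\label{eq:F}
 F(\sigma')=F(\sigma)+il .
\end{equation}
Therefore the weights of the admissible states over an admissible
$\sigma$ add up to $W(\sigma)$, provided that
\begin{equation}\label{eq:classical}
 S_{m,n}:=\sum_{\substack{i,j,l\in\N\\ j+l=m,\ i+j=n}}
 \frac{q^{il}}{(q)_i(q)_j(q)_l}=\frac{1}{(q)_m(q)_n}.
\end{equation}

To verify this, call the summand $c(i,j,l)$, and let it be $0$ when an
argument is negative. From $1-q^{m}=(1-q^l)+q^l(1-q^j)$ we get
\begin{equation*}
 (1-q^{m})\,c(i,j,l)=q^i\,c(i,j,l-1)+(1-q^{i+1})\,c(i+1,j-1,l).
\end{equation*}
For $m\geq1$, sum this over the triples occurring in $S_{m,n}$. On the
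right, each term $c(i,j,l)$ of $S_{m-1,n}$ receives the total
coefficient $q^i+(1-q^i)=1$. Thus $(1-q^m)S_{m,n}=S_{m-1,n}$. As
$S_{0,n}=1/(q)_n$, this proves \eqref{eq:classical}. Summing over
$\sigma$ gives $Z(\gamma)=Z(\gamma')$ whenever both are defined.

It remains to compare the hypotheses. When $m=n=0$, the only solution of
\eqref{eq:meet} in $\N^3$ is zero. So the states of $\gamma$ and of
$\gamma'$ in which every $k$ vanishes are in bijection, and one loop is
nondegenerate exactly when the other is. For the same reason, the only
admissible state over zero is zero. By \eqref{eq:F}, the least exponent
of an admissible state over an admissible $\sigma$ is $F(\sigma)$,
attained at $j=\min(m,n)$. Hence one loop is positive exactly when the
other is.
\end{proof}

\subsection{The two final quivers agree}
\label{sec:Qout}

The definition of the move presupposes that $\seq{f}$ and $\seq{f}'$ end
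at the same quiver. This is the classical periodicity of type $A_2$
\cite{FZ1}. It also follows from the walks \eqref{eq:walks}, whose
derivation did not use it. Both final quivers contain the single arrow
$x\to y$. Fix a vertex $w\notin\{x,y\}$.

First consider the states of $\seq{f}$ and $\seq{f}'$ in which every
vector is $1$ at $w$ and $0$ elsewhere. Then $h_v=\#(w\to v)-\#(v\to w)$
for $v=x,y$, and a mutation at $v$ has $k=-\max(0,h_v)$. Reading along
\eqref{eq:walks}, we find
\begin{gather*}
 -m=\max(0,A),\qquad -i=\max(0,B),\\
 -n=\max(0,B,A+B)=-i-j,\\
 -i-j-l=\max(0,A,B,A+B)=-m-i.
\end{gather*}
So \eqref{eq:meet} holds and the final positions agree. As $w$ was
arbitrary, the two final quivers have the same arrows at $x$ and $y$.

Next keep the same entries outside $\{x,y\}$, use $(*)$ to start at the
position $(0,0)$, and take every $k=0$. Both walks stay at the origin,
so the two final vectors agree by $(*)$. Every $k^\vee$ vanishes as
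well. By Lemma \ref{lem:inflow}, the net inflow $h_u$ at a vertex
$u\notin\{x,y\}$ never changes, and so it is the same in both final
quivers. Subtracting the contributions of the arrows between $u$ and
$x,y$, which agree, leaves $\#(w\to u)-\#(u\to w)$. Hence the remaining
arrows agree too. \qed

\begin{thebibliography}{9}

\bibitem{FZ1}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ4}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras IV: Coefficients},
Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{KT1}
A.~Kato and Y.~Terashima,
\emph{Quiver mutation loops and partition $q$-series},
Comm. Math. Phys. \textbf{336} (2015), 811--830; arXiv:1403.6569.

\bibitem{KT2}
A.~Kato and Y.~Terashima,
\emph{Quantum dilogarithms and partition $q$-series},
Comm. Math. Phys. \textbf{338} (2015), 457--481; arXiv:1408.0444.

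\bibitem{Rimanyi}
R.~Rim\'anyi,
\emph{Combinatorial and algebraic proofs of Keller's $A_2\square A_2$
$q$-dilogarithm identity}, preprint (2026), arXiv:2608.05057.

\bibitem{Zagier}
D.~Zagier,
\emph{The dilogarithm function},
in: Frontiers in Number Theory, Physics, and Geometry II,
Springer, Berlin, 2007, 3--65.

\end{thebibliography}

\end{document}
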